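\documentclass[a4paper,10pt,DIV=13]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist{noitemsep,leftmargin=*}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Zd}{\mathbb{Z}^{\mathsf d}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\La}{\Lambda}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\QQ}{\mathrm{Q}}
\newcommand{\Ps}{\mathscr{P}^{\mathrm s}}
\newcommand{\Wi}{\mathcal{W}}
\newcommand{\Ee}{\mathcal{E}}
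\newcommand{\HH}{\mathsf{H}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{\LARGE Uniqueness and stability of optimal transport in infinite volume for lattice systems of continuous spins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1cm}

\begin{abstract}
We study optimal transport, for the specific Wasserstein distance, between translation-invariant laws of spins with values in a Euclidean space or a round sphere. One of the two laws satisfies a convexity condition: it can be Gaussian white noise, or the Gibbs measure of the Heisenberg model at high temperature. We prove that the optimal stationary coupling is then unique, \emph{whatever the second law is}, and that it is the thermodynamic limit of the finite-volume optimal plans. For the Gibbs measures that we consider, if the second law has finite specific entropy, the coupling is given by a map that commutes with translations.

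The proof rests on a stability estimate for optimal plans that is uniform in the dimension. For a convex source and an arbitrary target, a coupling whose cost per coordinate exceeds the minimum by $\varepsilon$ is within squared Wasserstein distance $C\sqrt{\varepsilon}$ per coordinate of the optimal plan. The exponent is sharp, and the analogous statement for optimal maps is false.
\end{abstract}

\section{Introduction}

The \emph{Brenier--McCann theorem} \cite{Bre91,McC01} states that, for the quadratic cost, an absolutely continuous measure has exactly one optimal coupling with any other measure, and that this coupling is a map. Much of the calculus on Wasserstein space, including the theory of gradient flows \cite{AGS08,Vil09}, is built on it.

Herry and Lebl\'e \cite{HL25} recently constructed the gradient flow of the free energy of an \emph{infinite lattice spin system}, for the specific Wasserstein distance on translation-invariant measures. They work through finite boxes, and leave as a program the development of optimal transport directly in infinite volume. The obstacle is that a coupling which is optimal per unit volume is optimal in a box $\La$ only up to an error $o(|\La|)$, and the Brenier--McCann theorem says nothing about such couplings. In this paper we prove a quantitative version of that theorem which tolerates this error, and we deduce a \emph{Brenier--McCann theorem in infinite volume} for transport to or from a convex equilibrium measure.

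\subsection{General setting}

Let $\mathsf d\ge1$. The \emph{single-spin space} $M$ is either $\R^\nn$ with $\nn\ge1$, or the unit sphere $\Sp^\nn$ with $\nn\ge2$. The circle is treated in Section~\ref{sec:circle}. We write $\Ps$ for the set of translation-invariant probability measures on $M^{\Zd}$ under which the spin at the origin has a finite second moment.

A \emph{stationary coupling} of $\PP,\QQ\in\Ps$ is a translation-invariant law $\Pi$ of a pair of configurations $(x,y)$ with $x\sim\PP$ and $y\sim\QQ$. Its cost per site is
\[
 c(\Pi):=\E_\Pi\big[\dist^2(x_0,y_0)\big].
\]
The minimal cost is $\Wi^2(\PP,\QQ)$, the square of the specific Wasserstein distance (Lemma~\ref{lem:exist}). A stationary coupling that attains it is called \emph{optimal}. We address three questions.
\begin{itemize}
\item Is the optimal stationary coupling \emph{unique}?
\item Do the finite-volume optimal plans have a \emph{thermodynamic limit}?
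\item Is the optimal stationary coupling induced by a \emph{map}?
\end{itemize}

\subsection{Summary of the results}

The statements in this section are informal and point to the precise ones.

\paragraph{Stability in finite volume.}
Let $\mu$ be a \emph{convex} measure (Definition~\ref{def:convex}) on a product of copies of $M$, of total dimension $m$. In the Euclidean case this means $\mu=e^{-V}\dd x$ with $0<\kappa\le\nabla^2V\le\lambda$. Let $\nu$ be any measure with a finite second moment, and let $\Pi^*$ be the optimal plan between $\mu$ and $\nu$.
\begin{enumerate}
\item Every coupling $\Pi$ of $\mu$ and $\nu$ whose cost exceeds the minimum by $\Delta$ satisfies
\begin{equation}\label{eq:informal}
 \frac1m\,W_2^2(\Pi,\Pi^*)\le C\sqrt{\frac{\Delta}{m}},
\end{equation}
where $C$ depends only on $\kappa$, $\lambda$ and the cost of $\Pi$ per coordinate (Theorem~\ref{th:stability}).
\item The exponent $1/2$ cannot be improved, and there is no such bound for the $L^2$ distance between transport maps (Section~\ref{sec:sharp}).
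\end{enumerate}

\paragraph{Uniqueness in infinite volume.}
Let $\PP\in\Ps$ be approximated in large boxes by convex measures (Definition~\ref{def:adm}), and let $\QQ\in\Ps$ be \emph{arbitrary}.
\begin{enumerate}
\item There is exactly one optimal stationary coupling $\Pi_\QQ$, and the finite-volume optimal plans converge to it in Wasserstein distance per site (Theorem~\ref{th:unique}).
\item The map $\QQ\mapsto\Pi_\QQ$ is locally H\"older continuous, and $\Pi_\QQ$ is ergodic when $\PP$ and $\QQ$ are (Corollary~\ref{cor:holder}).
\end{enumerate}

\paragraph{Existence of a map.}
Let $\PP$ be the equilibrium measure of a spin system as in Section~\ref{sec:interactions}, and let $\QQ$ have finite specific entropy. Then $\Pi_\QQ$ is induced by a map from $\QQ$ to $\PP$ that commutes with translations. This map is the limit of the finite-volume optimal maps, with an explicit error bound (Theorem~\ref{th:map}).

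\paragraph{Comments on the results.}
The main new statements are Theorems~\ref{th:stability} and~\ref{th:unique}. They ask nothing of the second measure beyond a second moment: it may be discrete, singular, deterministic, or a Gibbs measure at any temperature. To our knowledge, Theorem~\ref{th:unique} is new even when $\PP$ is a sequence of independent standard Gaussian variables. Theorem~\ref{th:map} is closer to earlier work, as explained in Section~\ref{sec:literature}.

The scope has two limits. We use the geometry of the round sphere, so we do not cover all the compact manifolds allowed in \cite{HL25}. We also need one of the two measures to be convex, which for a Gibbs measure on spheres is a high-temperature condition. In particular, we obtain no information on the long-time behavior of the gradient flow at low temperature.

\subsection{Choice of the interactions}\label{sec:interactions}

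Our Gibbs measures are built, as in \cite{HL25}, from the following data.
\begin{itemize}
\item A potential $U\in\mathscr C^2(M)$ with bounded Hessian, such that $\omega:=e^{-U}\vol$ is a probability measure.
\item A symmetric function $\Psi\in\mathscr C^2(M\times M)$ that is bounded together with its first two derivatives.
\item Real coefficients $J_{i,j}=J_{j,i}=J_{0,j-i}$ with $\|J\|_{\ell^1}:=\sum_i|J_{0,i}|<\infty$, and an inverse temperature $\beta\ge0$.
\end{itemize}
In the box $\La_k:=\{-k,\dots,k\}^{\mathsf d}$ we set
\begin{equation}\label{eq:gibbs}
 \HH_k(x):=\sum_{i,j\in\La_k}J_{i,j}\Psi(x_i,x_j),\qquad
 \mu_k:=Z_k^{-1}e^{-\beta\HH_k}\,\omega^{\otimes\La_k}.
\end{equation}
Below, $\|\cdot\|$ is the supremum of the norm of a gradient, or of the operator norm of a Hessian. Define
\begin{equation}\label{eq:kappa}
 \kappa_\beta:=
 \begin{cases}
 \inf_{x}\min\operatorname{spec}\nabla^2U(x)-2\beta\|J\|_{\ell^1}\|\nabla^2\Psi\| & \text{if } M=\R^\nn,\\[3pt]
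 \frac{\nn-1}{3}-\|\nabla U\|-\|\nabla^2U\|-2\beta\|J\|_{\ell^1}\big(\|\nabla\Psi\|+\|\nabla^2\Psi\|\big) & \text{if } M=\Sp^\nn,
 \end{cases}
\end{equation}
and $\lambda_\beta:=\|\nabla^2U\|+2\beta\|J\|_{\ell^1}\|\nabla^2\Psi\|$. Our condition on the model is $\kappa_\beta>0$. The free energy then has a unique minimizer $\PP^*$ (Lemma~\ref{lem:gibbs}).

\subsection{Discussion of the assumptions and examples}

\paragraph{Examples.}
Take $M=\Sp^\nn$, $U$ constant and $\Psi(x,y)=x\cdot y$; the case $\nn=2$ is the Heisenberg model. Here $\|\nabla\Psi\|\le\sqrt2$ and $\|\nabla^2\Psi\|\le2$, so $\kappa_\beta>0$ as soon as $\beta\|J\|_{\ell^1}\le(\nn-1)/21$. For $M=\R^\nn$, $U$ quadratic and $\beta=0$, the measure $\PP^*$ is Gaussian white noise. Theorem~\ref{th:unique} also applies to every real stationary Gaussian field whose spectral density lies between two positive constants, since its restrictions to boxes are convex with uniform constants.

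\paragraph{Finite entropy does not imply uniqueness.}
The natural substitute for absolute continuity is finite specific entropy, but it is not sufficient. Let $M=\R^2$, let $(g_i)$ be white noise, let $s_i:=(-1)^{i_1+\dots+i_{\mathsf d}}$, and let $\varepsilon$ be a fair sign independent of $g$. Set
\[
 x_i:=\varepsilon s_ie_1+g_i,\qquad y^{\pm}_i:=\pm\varepsilon s_ie_2+g_i .
\]
The fields $y^+$ and $y^-$ have the same law $\QQ$. This law and the law $\PP$ of $x$ are ergodic and have finite specific entropy. Under any coupling of $\PP$ and $\QQ$, the averages of $s_i(x_i-y_i)$ over large boxes converge to a vector of the form $\pm e_1\pm e_2$. By Jensen's inequality, every stationary coupling therefore costs at least $2$. The laws of $(x,y^+)$ and $(x,y^-)$ are distinct and both have cost $2$.

\paragraph{The direction of the map.}
The map in Theorem~\ref{th:map} goes from $\QQ$ to $\PP^*$. In general there is none in the other direction. For instance, the measure $\QQ$ above is not mixing, so it is not a factor of white noise.

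\subsection{Overview of the proof}

Theorem~\ref{th:stability} combines two stability properties, neither of which involves the dimension.
\begin{enumerate}
\item \emph{An exactly optimal plan is stable under changes of $\mu$ with small entropy.} If $\mu'$ has relative entropy $h$ with respect to $\mu$, the optimal plans from $\mu$ and from $\mu'$ to $\nu$ are within squared distance $2h/\kappa$ (Proposition~\ref{prop:twoplan}).
\item \emph{An almost optimal plan is stable when seen from the interior of its geodesics.} If the starting points are moved a fraction $s$ of the way to their destinations, the resulting coupling is within squared distance $O(\Delta/s)$ of an exactly optimal one (this comes from Lemma~\ref{lem:hinge}).
\end{enumerate}
To chain these properties, we need the moved points to have small entropy. For a coupling that is only almost optimal, their law can be singular. We therefore first replace the initial half of each geodesic, using an exactly optimal transport from $\mu$ to the law of the midpoints. This has a squared cost $O(\Delta)$, and afterwards the entropy at time $s$ is $O(sm)$ (Proposition~\ref{prop:contract}). Optimizing $sm+\Delta/s$ gives \eqref{eq:informal}.

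\subsection{Connection with the literature}\label{sec:literature}

\paragraph{Optimal transport of stationary processes.}
The specific Wasserstein distance is the $\bar\varrho$-distance of Gray, Neuhoff and Shields \cite{GNS75}, which generalizes Ornstein's $\bar d$. R\"uschendorf and Sei \cite{RS12} construct classes of explicit optimal stationary couplings. Erbar, Huesmann, Jalowy and M\"uller \cite{EHJM23} develop a theory for stationary point processes, which is the model for the program in \cite{HL25}.

The closest earlier work is that of Kolesnikov and Zaev \cite{KZ17}. They ask when an optimal map commuting with translations exists, and give sufficient conditions, verified for a class of Gibbs measures, when the target is Gaussian white noise. Theorem~\ref{th:map} assumes only finite specific entropy and allows spheres and interactions. The idea of comparing optimal maps through a strengthened Talagrand inequality is already in their paper.

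\paragraph{Quantitative stability.}
When the optimal map is Lipschitz, the excess cost controls the distance to it, by an argument of Ambrosio reported in \cite{Gig11}; see also \cite{LN20}. Without regularity, H\"older stability of optimal maps was proved in \cite{DM23}, and the sharp exponent $1/3$ in \cite{OAI26,WW26}. The constants there depend on the dimension, and Section~\ref{sec:sharp} shows that maps cannot satisfy a bound like \eqref{eq:informal}. Dimension-free bounds were recently obtained for the \emph{potentials} of uniformly log-concave sources \cite{LM26,Rua26}. The stability of \emph{plans} in a given dimension is studied in \cite{CPP26} and by Ford \cite{For26}, in whose terminology Theorem~\ref{th:stability} is a coercivity estimate. We know of no earlier estimate for arbitrary targets that survives division by the volume.

\paragraph{Convexity and curvature.}
In the Euclidean case, Proposition~\ref{prop:twoplan} is a version of an inequality of Kolesnikov \cite{Kol04}. It can be derived from the convexity of entropy along the generalized geodesics of \cite{AGS08}, as recalled in \cite{GMW26}. On spheres we replace generalized geodesics by straight lines in exponential coordinates. This relies on the nonnegative cross-curvature of the sphere, proved by Kim and McCann \cite{KM12}; the link between the two notions is developed in \cite{LTV24}. Lemma~\ref{lem:hinge} is a form of Toponogov's comparison and of the Monge--Mather shortening principle \cite[Chap.~8]{Vil09}. Proposition~\ref{prop:contract} is a standard Jacobian bound \cite{McC97,CMS01}. What is new is the way these tools are combined in Section~\ref{sec:proof}.

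\section{Setting and preliminaries}

\subsection{Geometry of finite configuration spaces}

Let $\La$ be a finite set and $\X:=M^\La$. We give $\X$ the product metric, so that $\dist^2(x,y)=\sum_i\dist^2(x_i,y_i)$, and we write $m:=\nn|\La|$ for its dimension.

For $y\in\X$, let $\Omega_y$ be the whole tangent space $\mathrm T_y\X$ if $M=\R^\nn$, and the set $\{v:|v_i|<\pi\text{ for all }i\}$ if $M=\Sp^\nn$. The set $\Omega_y$ is convex. The map $\exp_y$ is a diffeomorphism from $\Omega_y$ onto an open set of full volume, with inverse $\log_y$, and $\dist(y,\exp_yv)=|v|$ on $\Omega_y$. Its Jacobian is
\[
 j(v)=1\quad\text{on }\R^\nn,\qquad j(v)=\prod_{i\in\La}\Big(\frac{\sin|v_i|}{|v_i|}\Big)^{\nn-1}\quad\text{on }\Sp^\nn .
\]

\begin{lemma}\label{lem:geom}
Let $y\in\X$.
\begin{enumerate}[(a)]
\item For all $v,w\in\mathrm T_y\X$, the $i$-th coordinate of the curve $t\mapsto\exp_y(v+tw)$ has speed at most $|w_i|$. Its covariant acceleration has norm at most $|w_i|^2$, and vanishes if $M=\R^\nn$. In particular $\exp_y$ is $1$-Lipschitz on all of $\mathrm T_y\X$.
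\item For every $y'\in\X$, the function $v\mapsto|v|^2-\dist^2(\exp_yv,y')$ is convex on $\Omega_y$.
\item If $M=\Sp^\nn$, then $\nabla^2(-\log j)\ge\frac{\nn-1}3$ on $\Omega_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to treat one site. In the Euclidean case (a) is clear and the function in (b) is affine. Let $M=\Sp^\nn\subset\R^{\nn+1}$.

(a) We have $\exp_yv=e^{A(v)}y$, where $A(v):=vy^{\mathsf T}-yv^{\mathsf T}$ is skew-symmetric, linear in $v$, and has operator norm $|v|$. By Duhamel's formula, the first two derivatives of $t\mapsto e^{A(v)+tA(w)}$ have norms at most $|w|$ and $|w|^2$. The covariant acceleration is the tangential part of the acceleration in $\R^{\nn+1}$.

(b) This is the theorem of Kim and McCann that the round sphere has nonnegative cross-curvature, in its global form \cite[Thm.~1.2, Cor.~2.11 and Rem.~3.4]{KM12}.

(c) Use $\sin r/r=\prod_{l\ge1}(1-r^2/(l\pi)^2)$. The Hessian of $-\log(1-|v|^2/a^2)$ is at least $2/a^2$, and $\sum_{l\ge1}2/(l\pi)^2=1/3$.
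\end{proof}

\subsection{Couplings and cells}

All probability measures on $\X$ are assumed to have a finite second moment. We write $W_2$ for the quadratic Wasserstein distance, both on $\X$ and on $\X\times\X$ with the product metric. We write $\Ent(\rho|\mu)\ge0$ for the relative entropy. For $\X$-valued random variables we set
\[
 \D(X,Y):=\big(\E\dist^2(X,Y)\big)^{1/2},
\]
which satisfies the triangle inequality.

We use the following classical facts \cite[Chaps.~1, 5, 10]{Vil09}. Couplings with a common marginal can be glued. Kantorovich duality holds, with integrable potentials. If $\mu$ is absolutely continuous, its optimal plan to any $\nu$ is unique and is given by a map. This plan depends continuously on $\nu$, from $W_2$ to the weak topology.

For a finite set $S\subset\X$, a function $\psi:S\to\R$ and $y\in S$, define the \emph{cell}
\[
 C_y(\psi):=\big\{x\in\X:\ \dist^2(x,y)-\psi(y)\le\dist^2(x,y')-\psi(y')\ \text{ for all }y'\in S\big\}.
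\]

\begin{lemma}\label{lem:cells}
Let $\nu=\sum_{y\in S}\nu_y\delta_y$ with all $\nu_y>0$, and let $\mu$ be absolutely continuous.
\begin{enumerate}[(a)]
\item For any $\psi$, two distinct cells intersect in a set of zero volume.
\item There is $\psi$ such that $\mu(C_y(\psi))=\nu_y$ for all $y$, and the optimal plan sends $C_y(\psi)$ to $y$.
\item For any $\psi$, if each $\rho_y$ is an absolutely continuous probability measure carried by $C_y(\psi)$, then
\begin{equation}\label{eq:split}
 \Ent\Big(\sum_y\nu_y\rho_y\,\Big|\,\mu\Big)=\sum_y\nu_y\Ent(\rho_y|\mu)+\sum_y\nu_y\log\nu_y .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Outside a closed null set, the function $\dist^2(\cdot,y)-\dist^2(\cdot,y')$ is smooth with gradient $2(\log_xy'-\log_xy)\ne0$. Its level sets are therefore null, which is (a). Item (b) follows from Kantorovich duality and (a). In (c), the measures $\rho_y$ are mutually singular by (a), and \eqref{eq:split} follows.
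\end{proof}

\subsection{Convex measures}

\begin{definition}\label{def:convex}
Let $\kappa>0$ and $\lambda\ge0$. A probability measure $\mu=e^{-V}\vol$ on $\X$, with $V\in\mathscr C^2(\X)$, is \emph{$(\kappa,\lambda)$-convex} if $\nabla^2V\le\lambda$ on $\X$ and, for every $y\in\X$,
\[
 V_y:=V\circ\exp_y-\log j\quad\text{satisfies}\quad\nabla^2V_y\ge\kappa\ \text{ on }\Omega_y .
\]
\end{definition}

The second condition says that the image $e^{-V_y}\dd v$ of $\mu$ under $\log_y$ is $\kappa$-uniformly log-concave. Integration by parts and the first condition give
\begin{equation}\label{eq:gradV}
 \int|\nabla V|^2\dd\mu=\int\operatorname{Tr}\nabla^2V\dd\mu\le\lambda m .
\end{equation}
In the Euclidean case this is justified because $\nabla V$ grows at most linearly and $\mu$ has Gaussian tails.

\begin{lemma}\label{lem:muk}
If $\kappa_\beta>0$, the measures $\mu_k$ of \eqref{eq:gibbs} are $(\kappa_\beta,\lambda_\beta)$-convex.
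\end{lemma}

\begin{proof}
Let $M=\Sp^\nn$ and $x(t):=\exp_y(v+tw)$. By Lemma~\ref{lem:geom}(a),
\begin{align*}
 \Big|\frac{\mathrm d^2}{\mathrm dt^2}\Psi(x_i(t),x_j(t))\Big|&\le\big(\|\nabla\Psi\|+\|\nabla^2\Psi\|\big)\big(|w_i|^2+|w_j|^2\big),\\
 \Big|\frac{\mathrm d^2}{\mathrm dt^2}U(x_i(t))\Big|&\le\big(\|\nabla U\|+\|\nabla^2U\|\big)|w_i|^2 .
\end{align*}
Sum over the sites, use $\sum_{i,j}|J_{i,j}|(|w_i|^2+|w_j|^2)\le2\|J\|_{\ell^1}|w|^2$, and add Lemma~\ref{lem:geom}(c). This gives the lower bound $\kappa_\beta$. The same computation along geodesics, where the first derivatives do not appear, gives the upper bound $\lambda_\beta$ and the Euclidean case.
\end{proof}

\subsection{Stationary measures and the specific Wasserstein distance}

We write $\PP_k$ for the restriction of $\PP\in\Ps$ to $\La_k$. By superadditivity, as in \cite[Sec.~2]{HL25},
\begin{equation}\label{eq:W}
 \Wi^2(\PP,\QQ):=\lim_{k\to\infty}\frac{W_2^2(\PP_k,\QQ_k)}{|\La_k|}=\sup_k\frac{W_2^2(\PP_k,\QQ_k)}{|\La_k|},
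\end{equation}
and $\Wi$ is a distance on $\Ps$. Replacing $M$ by $M\times M$ defines $\Wi(\Pi,\Pi')$ for two stationary couplings. The next lemma goes back to \cite{GNS75}.

\begin{lemma}\label{lem:exist}
The minimum of $c(\Pi)$ over the stationary couplings of $\PP$ and $\QQ$ is attained and equals $\Wi^2(\PP,\QQ)$.
\end{lemma}

\begin{proof}
Restricting $\Pi$ to $\La_k$ shows that $c(\Pi)\ge\Wi^2(\PP,\QQ)$. Conversely, extend an optimal plan between $\PP_k$ and $\QQ_k$ to a coupling of $\PP$ and $\QQ$ by gluing, and average it over the translations by elements of $\La_k$. The result has marginals $\PP$ and $\QQ$, and its cost at the origin is $|\La_k|^{-1}W_2^2(\PP_k,\QQ_k)$. The sequence is tight, its limit points are stationary, and the cost is lower semi-continuous.
\end{proof}

\begin{definition}\label{def:adm}
A measure $\PP\in\Ps$ is \emph{$(\kappa,\lambda)$-admissible} if there are $(\kappa,\lambda)$-convex measures $\mu_k$ on $M^{\La_k}$ with $W_2^2(\mu_k,\PP_k)=o(|\La_k|)$.
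\end{definition}

\paragraph{The free energy.}
In the setting of Section~\ref{sec:interactions}, let $\Ee_k(\QQ):=\Ent(\QQ_k|\omega^{\otimes\La_k})$. The specific entropy and the free energy are
\[
 \Ee(\QQ):=\lim_k\frac{\Ee_k(\QQ)}{|\La_k|}=\sup_k\frac{\Ee_k(\QQ)}{|\La_k|},\qquad
 \mathcal F^\beta(\QQ):=\Ee(\QQ)+\beta\lim_k\frac{\E_\QQ[\HH_k]}{|\La_k|}.
\]
The interaction is bounded and absolutely summable. By the Gibbs variational principle \cite[Chap.~15]{Geo11}, $\mathcal F^\beta$ attains its minimum over stationary measures, and
\begin{equation}\label{eq:pressure}
 \lim_k|\La_k|^{-1}\log Z_k=-\min\mathcal F^\beta .
\end{equation}
When $M=\R^\nn$ and $\kappa_\beta>0$, the measure $\omega$ has Gaussian tails, so every stationary measure with finite specific entropy belongs to $\Ps$.

\section{Dimension-free stability of optimal plans}

\subsection{The main stability result}

\begin{theorem}[Stability of optimal plans]\label{th:stability}
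Let $\mu$ be a $(\kappa,\lambda)$-convex measure on $\X$, let $\nu$ be any probability measure on $\X$ with a finite second moment, and let $\Pi^*$ be their optimal plan. For a coupling $\Pi$ of $\mu$ and $\nu$, set
\[
 L^2:=\int\dist^2\dd\Pi,\qquad \Delta:=L^2-W_2^2(\mu,\nu),\qquad A:=\frac m\kappa+\Big(1+\frac\lambda\kappa\Big)L^2 .
\]
Then
\begin{equation}\label{eq:stability}
 W_2^2(\Pi,\Pi^*)\le18\sqrt{A\,\Delta}.
\end{equation}
\end{theorem}

We prove three auxiliary estimates first, and the theorem in Section~\ref{sec:proof}.

\subsection{Three estimates}

\subsubsection*{Changing the source by a small entropy}

\begin{proposition}\label{prop:twoplan}
Let $\mu$ be $(\kappa,\lambda)$-convex, let $\Ent(\mu'|\mu)<\infty$, and let $\nu$ be arbitrary. There are random variables $X,X',Y$ such that $(X,Y)$ is the optimal coupling of $\mu$ and $\nu$, $(X',Y)$ is the optimal coupling of $\mu'$ and $\nu$, and
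\[
 \D^2(X,X')\le\frac2\kappa\Ent(\mu'|\mu).
\]
In particular, $W_2^2(\mu,\mu')\le\frac2\kappa\Ent(\mu'|\mu)$.
\end{proposition}

\begin{proof}
Assume first that $\nu=\sum_{y\in S}\nu_y\delta_y$ has finite support. Let $\psi$ and $\psi'$ be given by Lemma~\ref{lem:cells}(b) for $\mu$ and $\mu'$. Put
\[
 \rho^0_y:=\mu\big(\cdot\,|\,C_y(\psi)\big),\qquad\rho^1_y:=\mu'\big(\cdot\,|\,C_y(\psi')\big).
\]
By \eqref{eq:split}, these measures have finite entropy with respect to $\mu$. Let $(v_y,v'_y)$ be an optimal coupling, in the Euclidean space $\mathrm T_y\X$, of their images under $\log_y$. For $t\in[0,1]$, let $\rho_y^t$ be the law of $\exp_y((1-t)v_y+tv'_y)$.

Relative entropy with respect to a $\kappa$-uniformly log-concave measure is $\kappa$-convex along Euclidean displacement interpolations \cite{McC97}, \cite[Sec.~9.3]{AGS08}. We apply this to $e^{-V_y}\dd v$. Since $\exp_y$ is injective on $\Omega_y$, it preserves relative entropies, and we get
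\begin{equation}\label{eq:fibre}
 \Ent(\rho^t_y|\mu)\le(1-t)\Ent(\rho^0_y|\mu)+t\Ent(\rho^1_y|\mu)-\frac\kappa2t(1-t)\,\E|v_y-v'_y|^2 .
\end{equation}

For $v\in\Omega_y$, the point $\exp_yv$ lies in $C_y(\psi)$ exactly when
\[
 |v|^2-\dist^2(\exp_yv,y')\le\psi(y)-\psi(y')\quad\text{for all }y'\in S .
\]
By Lemma~\ref{lem:geom}(b), this condition is jointly convex in $(v,\psi)$. Hence $\rho^t_y$ is carried by $C_y((1-t)\psi+t\psi')$, and \eqref{eq:split} applies to $\mu^t:=\sum_y\nu_y\rho^t_y$ for every $t$. We have $\mu^0=\mu$ and $\mu^1=\mu'$. Averaging \eqref{eq:fibre} over $y$ gives
\begin{equation}\label{eq:gengeo}
 0\le\Ent(\mu^t|\mu)\le t\Ent(\mu'|\mu)-\frac\kappa2t(1-t)\sum_y\nu_y\,\E|v_y-v'_y|^2 .
\end{equation}
Divide by $t$ and let $t\to0$: the last sum is at most $\frac2\kappa\Ent(\mu'|\mu)$. Take $Y\sim\nu$ independent of the pairs $(v_y,v_y')$, and set $X:=\exp_Yv_Y$ and $X':=\exp_Yv'_Y$. The claim follows because $\exp_Y$ is $1$-Lipschitz.

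For a general $\nu$, take finitely supported measures that converge to it in $W_2$. The laws of the corresponding triples are tight. In any weak limit, $(X,Y)$ and $(X',Y)$ are the optimal couplings, and the bound persists by lower semi-continuity.
\end{proof}

\subsubsection*{Entropy at the start of an optimal transport}

\begin{proposition}\label{prop:contract}
Let $\mu$ be $(\kappa,\lambda)$-convex, let $\sigma$ be arbitrary, and let $w:=W_2(\mu,\sigma)$. There are $X\sim\mu$ and a random vector $\xi\in\mathrm T_X\X$ such that $\exp_X\xi\sim\sigma$, $\E|\xi|^2\le w^2$, and
\[
 \Ent\big(\operatorname{Law}(\exp_X(\tau\xi))\,\big|\,\mu\big)\le\tau\,(3m+\lambda w^2)\qquad\text{for all }0<\tau\le\tfrac12 .
\]
\end{proposition}

\begin{proof}
Assume first that $\sigma$ has finite support $S$, and let $\psi$ be as in Lemma~\ref{lem:cells}(b). Let $X\sim\mu$, and on the event $X\in C_z(\psi)$ set $\xi:=\log_Xz$. Then $\E|\xi|^2=w^2$ and $\exp_X(\tau\xi)=\Phi(X)$, where
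\[
 \Phi(x):=\exp_z\big((1-\tau)\log_zx\big)\qquad\text{for almost every }x\in C_z(\psi).
\]

We claim that $\Phi$ sends $C_z(\psi)$ into $C_z((1-\tau)\psi)$. Write $x':=\Phi(x)$. For every $z'\in S$, the triangle and Cauchy--Schwarz inequalities give
\[
 \dist^2(x,z')\le\frac{\dist^2(x,x')}\tau+\frac{\dist^2(x',z')}{1-\tau},
\]
with equality for $z'=z$. Inserting this into the inequalities that define $C_z(\psi)$ proves the claim. By Lemma~\ref{lem:cells}(a), the images of distinct cells are disjoint up to null sets.

On each cell, $\Phi$ is injective. Its Jacobian at $\exp_zv$ is $(1-\tau)^m\,j((1-\tau)v)/j(v)$, which is at least $(1-\tau)^m$ because $\sin r/r$ decreases on $[0,\pi]$. The density of $\Phi(X)$ at the point $\Phi(x)$ is thus at most $(1-\tau)^{-m}e^{-V(x)}$. Using $\nabla^2V\le\lambda$ and \eqref{eq:gradV},
\begin{align*}
 \Ent\big(\operatorname{Law}(\Phi(X))\,\big|\,\mu\big)&\le-m\log(1-\tau)+\E\big[V(\exp_X(\tau\xi))-V(X)\big]\\
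 &\le2\tau m+\tau\sqrt{\lambda m}\,w+\tfrac12\lambda\tau^2w^2\le\tau(3m+\lambda w^2).
\end{align*}

For a general $\sigma$, approximate it in $W_2$ by finitely supported measures. The laws of the pairs $(X,\xi)$ are tight in the tangent bundle. Any weak limit has the required properties, since the exponential map is continuous and both $\E|\xi|^2$ and the relative entropy are lower semi-continuous.
\end{proof}

\subsubsection*{A hinge inequality}

\begin{lemma}\label{lem:hinge}
For all $x,y\in\X$, $u\in\mathrm T_x\X$ and $s\in(0,1)$,
\begin{equation}\label{eq:hinge}
 \frac s{1-s}\dist^2(\exp_xu,y)\le s|u|^2+\frac{\dist^2(\exp_x(su),y)}{1-s}-\dist^2(x,y).
\end{equation}
The geodesic $t\mapsto\exp_x(tu)$ is not required to be minimizing.
\end{lemma}

\begin{proof}
Let $p:=\exp_x(su)$, and let $a\in\mathrm T_p\X$ be the velocity of the geodesic at $p$. Then $|a|=|u|$, $x=\exp_p(-sa)$ and $\exp_xu=\exp_p((1-s)a)$. Choose $b$ with $\exp_pb=y$ and $|b|=\dist(p,y)$. Since $\exp_p$ is $1$-Lipschitz,
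\[
 \dist(x,y)\le|b+sa|,\qquad\dist(\exp_xu,y)\le|b-(1-s)a| .
\]
It remains to use the identity $\frac s{1-s}|b-(1-s)a|^2=s|a|^2+\frac1{1-s}|b|^2-|b+sa|^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:stability}}\label{sec:proof}

Write $W:=W_2(\mu,\nu)$. If $\Delta=0$, then $\Pi=\Pi^*$, so we assume $\Delta>0$. Let $(X,Y)\sim\Pi$. Choose measurably a minimizing geodesic from $X$ to $Y$, and let $Z$ be its midpoint, so that $\D(X,Z)=\D(Z,Y)=L/2$. We fix $s\in(0,\frac14]$, to be chosen at the end.

\subsubsection*{Step 1. Replacing the first half of the geodesics}

Let $\sigma$ be the law of $Z$; then $W_2(\mu,\sigma)\le L/2$. Apply Proposition~\ref{prop:contract} to $\sigma$, glue along $Z$, and double the tangent vector. This gives $X'\sim\mu$ and $u\in\mathrm T_{X'}\X$ with
\[
 \exp_{X'}(u/2)=Z,\qquad\E|u|^2\le L^2 .
\]
Define
\[
 \widehat Y:=\exp_{X'}u,\qquad X_s:=\exp_{X'}(su),\qquad\mu_s:=\operatorname{Law}(X_s).
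\]
The proposition, with $\tau=2s$, gives
\begin{equation}\label{eq:entmus}
 \Ent(\mu_s|\mu)\le s\big(6m+\tfrac12\lambda L^2\big).
\end{equation}

The pair $(X',Y)$ is a coupling of $\mu$ and $\nu$, so $\D(X',Y)\ge W$. Apply \eqref{eq:hinge} with parameter $\frac12$ to the geodesic from $X'$ to $\widehat Y$ and to the point $Y$. Taking expectations,
\begin{equation}\label{eq:YY}
 \D^2(\widehat Y,Y)\le\tfrac12L^2+2\D^2(Z,Y)-W^2=\Delta .
\end{equation}
Now apply it with parameter $\frac12$ to the geodesic from $Y$ to $X$ through $Z$, and to the point $X'$. Since $\D(Z,X')\le L/2$,
\begin{equation}\label{eq:XX}
 \D^2(X,X')\le\tfrac12L^2+2\D^2(Z,X')-W^2\le\Delta .
\end{equation}

\subsubsection*{Step 2. Returning to $\mu$ along exactly optimal plans}

Apply Proposition~\ref{prop:twoplan} with $\mu'=\mu_s$, and glue along $X_s$. We obtain $X^*$ and $Y^*$ such that $(X^*,Y^*)\sim\Pi^*$ and $(X_s,Y^*)$ is the optimal coupling of $\mu_s$ and $\nu$. By \eqref{eq:entmus},
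\begin{equation}\label{eq:Xstar}
 \D^2(X_s,X^*)\le\frac{s\,(12m+\lambda L^2)}\kappa\le12sA .
\end{equation}

\subsubsection*{Step 3. The destinations have barely moved}

The pair $(X_s,Y)$ is a coupling of $\mu_s$ and $\nu$, and $(X_s,Y^*)$ is an optimal one. Hence
\[
 \D(X_s,Y^*)\le\D(X_s,Z)+\D(Z,Y)\le\big(\tfrac12-s\big)L+\tfrac12L=(1-s)L .
\]
The pair $(X',Y^*)$ is a coupling of $\mu$ and $\nu$, so $\D(X',Y^*)\ge W$. Apply \eqref{eq:hinge} with parameter $s$ to the geodesic from $X'$ to $\widehat Y$ and to the point $Y^*$. This gives
\begin{equation}\label{eq:Ystar}
 \frac s{1-s}\,\D^2(\widehat Y,Y^*)\le sL^2+(1-s)L^2-W^2=\Delta .
\end{equation}

\subsubsection*{Step 4. Conclusion}

We have $\D(X',X_s)\le sL$. Combining this with \eqref{eq:YY}--\eqref{eq:Ystar},
\begin{equation}\label{eq:final}
 \D(X,X^*)\le\sqrt\Delta+sL+\D(X_s,X^*),\qquad\D(Y,Y^*)\le\sqrt\Delta+\sqrt{\Delta/s}.
\end{equation}
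Since $\Delta\le L^2\le A$, we may take $s:=\frac14\sqrt{\Delta/A}$. With $B:=\sqrt{A\Delta}$, we have
\[
 \Delta\le B,\qquad s^2L^2\le B/16,\qquad12sA=3B,\qquad\Delta/s=4B .
\]
As $(X,Y)\sim\Pi$ and $(X^*,Y^*)\sim\Pi^*$, we conclude that
\[
 W_2^2(\Pi,\Pi^*)\le\D^2(X,X^*)+\D^2(Y,Y^*)\le\Big[\big(\tfrac54+\sqrt3\big)^2+9\Big]B\le18B .\tag*{\qed}
\]

\subsection{Sharpness}\label{sec:sharp}

\begin{proposition}\label{prop:sharp}
There is $c>0$ with the following property. For the standard Gaussian measure in any even dimension $m$, there are targets and couplings with $\Delta/A>0$ arbitrarily small and $W_2^2(\Pi,\Pi^*)\ge c\sqrt{A\Delta}$.
\end{proposition}

\begin{proof}
Let $m=2$, and let $\gamma$ be the standard Gaussian measure on $\R$. For small $p>0$, choose $a<b$ with $\gamma([-a,a])=p$ and $\gamma([-b,b])=2p$, so that $b=O(p)$. Let $\nu$ give mass $p$ to $0$ and mass $(1-p)/2$ to each of $\pm e_2$.

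The optimal plan sends the strip $\{|x_2|<a\}$ to $0$ and every other point to $\sign(x_2)e_2$. Let $\Pi$ send the half-strip $\{x_1>0,\ |x_2|<b\}$ to $0$ and every other point to $\sign(x_2)e_2$. This is a coupling of the same two measures, and
\[
 0<\Delta=2\,\E_\Pi\big[|x_2|\mathbf 1_{y=0}\big]-2\,\E_{\Pi^*}\big[|x_2|\mathbf 1_{y=0}\big]\le2bp=O(p^2).
\]
The set $\{y=0,\ x_1<-1\}$ is at distance at least $1$ from the support of $\Pi$, and its $\Pi^*$-mass is $p\,\gamma((-\infty,-1))$. Hence $W_2^2(\Pi,\Pi^*)\ge c'p\ge c\sqrt{A\Delta}$, as $A$ is bounded. Taking products multiplies $W_2^2(\Pi,\Pi^*)$, $\Delta$ and $A$ by the number of factors.
\end{proof}

\begin{remark}[Maps are not stable]
Let $\mu$ be the standard Gaussian measure on $\R^m$, and let $\nu$ be uniform on the two points $\pm(1,\dots,1)$. The optimal map is $T(x)=\sign(\sum_ix_i)\,(1,\dots,1)$. The map $-T$ also sends $\mu$ to $\nu$, and its excess cost is $4\E|\sum_ix_i|=O(\sqrt m)$. Yet $\|T-(-T)\|^2_{L^2(\mu)}=4m$. Thus \eqref{eq:informal} fails for maps.
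\end{remark}

\section{Optimal transport in infinite volume}

\subsection{Uniqueness and thermodynamic limit}

\begin{theorem}[Uniqueness of the optimal stationary coupling]\label{th:unique}
Let $\PP$ be $(\kappa,\lambda)$-admissible, with approximating measures $\mu_k$, and let $\QQ\in\Ps$ be arbitrary.
\begin{enumerate}
\item There is exactly one optimal stationary coupling $\Pi_\QQ$ of $\PP$ and $\QQ$.
\item If $\Pi^*_k$ is the optimal plan between $\mu_k$ and $\QQ_k$, then
\begin{equation}\label{eq:limit}
 \lim_{k\to\infty}|\La_k|^{-1}W_2^2\big(\Pi_k^*,(\Pi_\QQ)_k\big)=0 .
\end{equation}
\item Every stationary coupling $\Pi$ of $\PP$ and $\QQ$ satisfies
\begin{equation}\label{eq:specstab}
 \Wi^2(\Pi,\Pi_\QQ)\le18\Big[\frac\nn\kappa+\Big(1+\frac\lambda\kappa\Big)c(\Pi)\Big]^{1/2}\Big[c(\Pi)-\Wi^2(\PP,\QQ)\Big]^{1/2}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Pi$ be a stationary coupling, with restriction $\Pi_k$ to $\La_k$, and let $R(\Pi)$ be the right-hand side of \eqref{eq:specstab}. Put $\eta_k:=W_2(\mu_k,\PP_k)=o(|\La_k|^{1/2})$. Gluing $\Pi_k$ with an optimal plan between $\mu_k$ and $\PP_k$ gives a coupling $\widetilde\Pi_k$ of $\mu_k$ and $\QQ_k$ with $W_2(\widetilde\Pi_k,\Pi_k)\le\eta_k$. By the triangle inequality and \eqref{eq:W},
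\[
 \frac1{|\La_k|}\int\dist^2\dd\widetilde\Pi_k\longrightarrow c(\Pi),\qquad\frac{W_2^2(\mu_k,\QQ_k)}{|\La_k|}\longrightarrow\Wi^2(\PP,\QQ).
\]
Apply Theorem~\ref{th:stability} to $\widetilde\Pi_k$, with $m=\nn|\La_k|$, and divide by $|\La_k|$. We get
\begin{equation}\label{eq:limsup}
 \limsup_{k\to\infty}|\La_k|^{-1}W_2^2(\Pi_k,\Pi^*_k)\le R(\Pi).
\end{equation}
An optimal stationary coupling exists by Lemma~\ref{lem:exist}, and $R$ vanishes on every such coupling. The plans $\Pi^*_k$ do not depend on $\Pi$. So if $\Pi$ and $\Pi'$ are both optimal, \eqref{eq:limsup} gives $\Wi(\Pi,\Pi')=0$, that is $\Pi=\Pi'$. This proves the first two items. The third follows from \eqref{eq:limit}, \eqref{eq:limsup} and the triangle inequality.
\end{proof}

\begin{corollary}\label{cor:holder}
Let $\PP$ be $(\kappa,\lambda)$-admissible.
\begin{enumerate}
\item If $\QQ$ and $\QQ'$ are within specific Wasserstein distance $R$ of $\PP$, then
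\[
 \Wi(\Pi_\QQ,\Pi_{\QQ'})\le C(\nn,\kappa,\lambda,R)\,\Wi(\QQ,\QQ')^{1/4}.
\]
\item If $\PP$ and $\QQ$ are ergodic, so is $\Pi_\QQ$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\eta:=\Wi(\QQ,\QQ')\le2R$. Glue $\Pi_{\QQ'}$ with an optimal stationary coupling of $\QQ'$ and $\QQ$, conditionally independently given the common marginal. This produces a stationary coupling $\Pi$ of $\PP$ and $\QQ$ with $\Wi(\Pi,\Pi_{\QQ'})\le\eta$ and $c(\Pi)^{1/2}\le\Wi(\PP,\QQ)+2\eta$. Its excess cost is at most $12R\eta$, and \eqref{eq:specstab} gives the first item.

For the second, suppose that an invariant event has $\Pi_\QQ$-probability in $(0,1)$. Conditioning on it and on its complement gives two distinct stationary measures. Their marginals are invariant and absolutely continuous with respect to $\PP$ and $\QQ$, hence equal to $\PP$ and $\QQ$. A convex combination of their costs is minimal, so both are optimal. This contradicts uniqueness.
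\end{proof}

\paragraph{Application to Gibbs measures.}

\begin{lemma}\label{lem:gibbs}
In the setting of Section~\ref{sec:interactions}, assume $\kappa_\beta>0$. Then $\mathcal F^\beta$ has a unique minimizer $\PP^*$. It is $(\kappa_\beta,\lambda_\beta)$-admissible, with the measures $\mu_k$ of \eqref{eq:gibbs}.
\end{lemma}

\begin{proof}
If $\PP$ is a minimizer, then \eqref{eq:pressure} gives
\[
 \Ent(\PP_k|\mu_k)=\Ee_k(\PP)+\beta\,\E_\PP[\HH_k]+\log Z_k=o(|\La_k|).
\]
By Lemma~\ref{lem:muk} and Proposition~\ref{prop:twoplan}, $W_2^2(\PP_k,\mu_k)=o(|\La_k|)$. In particular any two minimizers are at specific Wasserstein distance zero.
\end{proof}

\subsection{Existence of an optimal map}

We stay in the setting of Lemma~\ref{lem:gibbs}. If $\Ee(\QQ)<\infty$, then each $\QQ_k$ is absolutely continuous, and we let $T_k$ be the optimal map from $\QQ_k$ to $\mu_k$. Define
\[
 b_k:=\sup|\Psi|\sum_{i\in\La_k,\ j\notin\La_k}|J_{i,j}|,\qquad
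 \delta_k:=\Ee(\QQ)-\frac{\Ee_k(\QQ)}{|\La_k|}+\frac{2\beta b_k}{|\La_k|}.
\]
Since $J$ is summable, $b_k=o(|\La_k|)$, so $\delta_k\to0$.

\begin{theorem}[Brenier--McCann theorem in infinite volume]\label{th:map}
Assume $\kappa_\beta>0$, and let $\QQ$ be a stationary measure with $\Ee(\QQ)<\infty$. There is a measurable map $T:M^{\Zd}\to M^{\Zd}$, commuting with translations, such that the unique optimal stationary coupling of $\PP^*$ and $\QQ$ is the law of $(T(y),y)$ for $y\sim\QQ$. Moreover, for every $k$,
\begin{equation}\label{eq:locality}
 \frac1{|\La_k|}\,\E_\QQ\Big[\dist^2\big(T(y)_{\La_k},\,T_k(y_{\La_k})\big)\Big]\le\frac{2\delta_k}{\kappa_\beta}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $k$. We consider the integers $N$ for which $\La_N$ is a disjoint union of translates $B_1,\dots,B_r$ of $\La_k$.

\emph{Step 1. Transporting block by block.} Let $Y\sim\QQ_N$, let $S(Y):=(T_k(Y_{B_a}))_{a\le r}$, and let $\mu'$ be the law of $S(Y)$. The coupling $(S(Y),Y)$ is optimal between $\mu'$ and $\QQ_N$. Indeed, the sums over the blocks of the Kantorovich potentials of $T_k$ form an admissible dual pair, with equality almost surely.

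The map $S$ sends $\QQ_k^{\otimes r}$ to $\mu_k^{\otimes r}$, and a push-forward does not increase relative entropy. Therefore
\[
 \Ent(\mu'|\mu_k^{\otimes r})\le\Ent(\QQ_N|\QQ_k^{\otimes r})=\Ee_N(\QQ)-r\,\Ee_k(\QQ).
\]
The energy $\HH_N$ differs from the sum of the block energies by at most $rb_k$. The density of $\mu_k^{\otimes r}$ with respect to $\mu_N$ is thus at most $e^{2\beta rb_k}$. Using $\Ee_N(\QQ)\le|\La_N|\,\Ee(\QQ)$, we find
\[
 \Ent(\mu'|\mu_N)\le|\La_N|\,\delta_k .
\]
Apply Proposition~\ref{prop:twoplan} to $\mu_N$, $\mu'$ and $\nu=\QQ_N$. By uniqueness of the optimal plan, its variable $X'$ equals $S(Y)$. Writing $g(x,y):=\dist^2(x,T_k(y))$ for $x,y\in M^{\La_k}$, we obtain
\begin{equation}\label{eq:blocks}
 \frac1r\sum_{a\le r}\E_{\Pi_N^*}\big[g(x_{B_a},y_{B_a})\big]\le\frac{2|\La_k|\,\delta_k}{\kappa_\beta}.
\end{equation}

\emph{Step 2. The limit $N\to\infty$.} Let $\bar\Pi_N$ be the average over $a$ of the law of $(x_{B_a},y_{B_a})$ under $\Pi^*_N$, so that the left-hand side of \eqref{eq:blocks} is $\int g\dd\bar\Pi_N$. By stationarity of $\Pi_\QQ$ and \eqref{eq:limit},
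\[
 W_2^2\big(\bar\Pi_N,(\Pi_\QQ)_k\big)\le\frac1r\,W_2^2\big(\Pi^*_N,(\Pi_\QQ)_N\big)\longrightarrow0 .
\]
The function $g$ need not be continuous, but all these measures have second marginal $\QQ_k$. Given $\varepsilon>0$, Lusin's theorem gives a compact set $K$ with $\QQ_k(K)>1-\varepsilon$ on which $T_k$ is continuous. For $R>0$, extend $\min(g,R)$ from $M^{\La_k}\times K$ to a continuous function with values in $[0,R]$. This changes each integral by at most $R\varepsilon$. Letting $N\to\infty$, then $\varepsilon\to0$, then $R\to\infty$, we get
\begin{equation}\label{eq:limitblocks}
 \E_{\Pi_\QQ}\big[\dist^2\big(x_{\La_k},T_k(y_{\La_k})\big)\big]\le\frac{2|\La_k|\,\delta_k}{\kappa_\beta}.
\end{equation}

\emph{Step 3. Conclusion.} By \eqref{eq:limitblocks}, at least one site of $\La_k$ contributes at most $2\delta_k/\kappa_\beta$ to the left-hand side. Translating this site to the origin, we find a measurable function $f_k$ with
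\[
 \E_{\Pi_\QQ}\big[\dist^2(x_0,f_k(y))\big]\le2\delta_k/\kappa_\beta\longrightarrow0 .
\]
A subsequence of $(f_k(y))_k$ converges almost surely to $x_0$, so $x_0=f(y)$ almost surely for a measurable $f$. Set $T(y)_i:=f((y_{i+j})_{j\in\Zd})$. By stationarity $x=T(y)$ almost surely, and \eqref{eq:limitblocks} becomes \eqref{eq:locality}.
\end{proof}

\section{Extension to the circle}\label{sec:circle}

On the circle, the uniform measure is convex only with $\kappa=0$. The convexity of the cost can replace the missing curvature, at the price of a smaller exponent.

\begin{proposition}
Let $M$ be the unit circle and let $\mu$ be the uniform measure on $M^\La$, with $m=|\La|$. For every $\nu$ and every coupling $\Pi$ of $\mu$ and $\nu$ with excess cost $\Delta$,
\[
 W_2^2(\Pi,\Pi^*)\le C\,m^{2/3}\Delta^{1/3},
\]
where $C$ is a universal constant. Consequently, the uniform product measure on $M^{\Zd}$ has a unique optimal stationary coupling with every $\QQ\in\Ps$, and \eqref{eq:limit} holds. If $\Ee(\QQ)<\infty$, this coupling is induced by a map defined on the second coordinate and commuting with translations.
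\end{proposition}

\begin{proof}
Take $\Omega_y=(-\pi,\pi)^\La$ and $j=1$. Lemma~\ref{lem:geom}(a) is clear, and (b) holds because the function there is a maximum of affine functions. Lemma~\ref{lem:cells}, Lemma~\ref{lem:hinge} and Proposition~\ref{prop:contract} (with $\lambda=0$) hold with the same proofs. So does \eqref{eq:gengeo}, with $\kappa=0$. Only the conclusion of Proposition~\ref{prop:twoplan} needs a substitute.

The measure $\mu$ satisfies $W_2^2(\rho,\mu)\le2\Ent(\rho|\mu)$ for all $\rho$. This follows from the logarithmic Sobolev inequality on the circle \cite[Sec.~5.7]{BGL14}, its tensorization, and the Otto--Villani theorem \cite{OV00}. With the notation of the proof of Proposition~\ref{prop:twoplan}, put $h:=\Ent(\mu'|\mu)$, $e:=\sqrt{2h}$ and $W:=W_2(\mu,\nu)\le\pi\sqrt m$. By \eqref{eq:gengeo}, both $\mu'$ and $\mu^{1/2}$ are within distance $e$ of $\mu$. The parallelogram identity gives
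\[
 W^2-2We\le W_2^2(\mu^{1/2},\nu)\le\E\Big|\frac{v_Y+v'_Y}2\Big|^2\le\frac{W^2+(W+e)^2}2-\frac14\,\E|v_Y-v'_Y|^2 .
\]
Hence
\begin{equation}\label{eq:circle}
 \D^2(X,X')\le12We+2e^2\le C\big(\sqrt{mh}+h\big),
\end{equation}
and this bound passes to a general $\nu$ as before.

In Section~\ref{sec:proof} we now have $\Ent(\mu_s|\mu)\le6sm$, so \eqref{eq:Xstar} becomes $\D^2(X_s,X^*)\le Cm\sqrt s$. Then \eqref{eq:final} gives $W_2^2(\Pi,\Pi^*)\le C(m\sqrt s+\Delta/s)$, and we take $s:=\frac14(\Delta/(\pi^2m))^{2/3}$. The infinite-volume statements follow from the proofs of Theorems~\ref{th:unique} and~\ref{th:map}. In the latter, \eqref{eq:circle} replaces $2\delta_k/\kappa_\beta$ by $C(\sqrt{\delta_k}+\delta_k)$.
\end{proof}

We do not know whether uniqueness for every $\QQ$ persists for the XY model at small $\beta>0$, or for the volume measure on a general compact manifold. In both cases it is Proposition~\ref{prop:twoplan} that lacks a substitute.

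\begin{thebibliography}{EHJM23}
\small
\bibitem[AGS08]{AGS08} L.~Ambrosio, N.~Gigli and G.~Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Second edition, Birkh\"auser, 2008.
\bibitem[BGL14]{BGL14} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.
\bibitem[Bre91]{Bre91} Y.~Brenier. Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.} 44, 1991.
\bibitem[CMS01]{CMS01} D.~Cordero-Erausquin, R.~J. McCann and M.~Schmuckenschl\"ager. A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb. \emph{Invent. Math.} 146, 2001.
\bibitem[CPP26]{CPP26} E.~Cazelles, E.~Pauwels and L.~Portales. Statistical estimation of Monge transport maps via Brenier potentials. arXiv:2604.22366.
\bibitem[DM23]{DM23} A.~Delalande and Q.~M\'erigot. Quantitative stability of optimal transport maps under variations of the target measure. \emph{Duke Math. J.} 172, 2023.
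\bibitem[EHJM23]{EHJM23} M.~Erbar, M.~Huesmann, J.~Jalowy and B.~M\"uller. Optimal transport of stationary point processes: metric structure, gradient flow and convexity of the specific entropy. arXiv:2304.11145.
\bibitem[For26]{For26} W.~Ford. Quantitative stability, coercivity and uniqueness of optimal transport plans. arXiv:2609.35574.
\bibitem[Geo11]{Geo11} H.-O. Georgii. \emph{Gibbs measures and phase transitions}. Second edition, de Gruyter, 2011.
\bibitem[Gig11]{Gig11} N.~Gigli. On H\"older continuity-in-time of the optimal transport map towards measures along a curve. \emph{Proc. Edinb. Math. Soc.} 54, 2011.
\bibitem[GMW26]{GMW26} N.~Gozlan, H.~Malamut and I.~Waldspurger. Functional inequalities along Wasserstein geodesics. arXiv:2609.39252.
\bibitem[GNS75]{GNS75} R.~M. Gray, D.~L. Neuhoff and P.~C. Shields. A generalization of Ornstein's $\bar d$ distance with applications to information theory. \emph{Ann. Probab.} 3, 1975.
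\bibitem[HL25]{HL25} R.~Herry and T.~Lebl\'e. Gradient flow of the infinite-volume free energy for lattice systems of continuous spins. arXiv preprint, February 2025.
\bibitem[KM12]{KM12} Y.-H. Kim and R.~J. McCann. Towards the smoothness of optimal maps on Riemannian submersions and Riemannian products (of round spheres in particular). \emph{J. Reine Angew. Math.} 664, 2012. Numbering as in arXiv:0806.0351.
\bibitem[Kol04]{Kol04} A.~V. Kolesnikov. Convexity inequalities and optimal transport of infinite-dimensional measures. \emph{J. Math. Pures Appl.} 83, 2004.
\bibitem[KZ17]{KZ17} A.~V. Kolesnikov and D.~A. Zaev. Optimal transportation of processes with infinite Kantorovich distance: independence and symmetry. \emph{Kyoto J. Math.} 57, 2017.
\bibitem[LM26]{LM26} C.~Letrouit and T.~Manole. Sharp stability of Brenier potentials and its link to Poincar\'e inequalities. arXiv:2610.37659.
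\bibitem[LN20]{LN20} W.~Li and R.~H. Nochetto. Quantitative stability and error estimates for optimal transport plans. arXiv:2004.05299.
\bibitem[LTV24]{LTV24} F.~L\'eger, G.~Todeschi and F.-X. Vialard. Nonnegative cross-curvature in infinite dimensions: synthetic definition and spaces of measures. arXiv:2409.18112.
\bibitem[McC97]{McC97} R.~J. McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128, 1997.
\bibitem[McC01]{McC01} R.~J. McCann. Polar factorization of maps on Riemannian manifolds. \emph{Geom. Funct. Anal.} 11, 2001.
\bibitem[OAI26]{OAI26} OpenAI. Sharp one-third stability of Brenier maps. Preprint, github.com/openai/math, September 2026.
\bibitem[OV00]{OV00} F.~Otto and C.~Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173, 2000.
\bibitem[RS12]{RS12} L.~R\"uschendorf and T.~Sei. On optimal stationary couplings between stationary processes. \emph{Electron. J. Probab.} 17, 2012.
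\bibitem[Rua26]{Rua26} Y.~Ruan. Sharp potential and Brenier map $W_2$-stability for log-concave sources. arXiv:2610.39272.
\bibitem[Vil09]{Vil09} C.~Villani. \emph{Optimal transport: old and new}. Springer, 2009.
\bibitem[WW26]{WW26} S.~Wang and X.~Wang. One-third H\"older stability of optimal transport maps from log-concave sources. arXiv:2611.05534.
\end{thebibliography}

\end{document}
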